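# Time dynamics with matrix product states: truncation as friction and the origin of false saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In disordered spin chains the two standard matrix product state algorithms fail in opposite ways: tDMRG freezes the imbalance, whereas TDVP makes it decay and overshoots the entanglement entropy. We derive the term that separates them. For every nearest-neighbor Hamiltonian and every bond dimension, a tDMRG step equals a TDVP step plus a displacement $-\frac14\nabla w$, up to third order in the time step, where $w$ is the discarded weight. We then prove both failures, at small bond dimension, for the Néel quench of the Heisenberg chain in strong fields. In nonresonant chains of any length we solve tDMRG asymptotically for all times: the imbalance deficit saturates at one half of its true value, while TDVP stays correct. At a spurious resonance the ranking is reversed.

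## I. Introduction

Matrix product states (MPS) are the usual means of following a quench in a chain too long for exact diagonalization [1]. The time-dependent density matrix renormalization group (tDMRG), like time-evolving block decimation, applies two-site gates and truncates after each one [2]. The time-dependent variational principle (TDVP) projects the Schrödinger equation onto the MPS manifold [3]. It conserves energy and has been used to locate the many-body localization (MBL) transition [4].

Chanda, Sierant and Zakrzewski [5] compared the two on the random-field Heisenberg chain. When the bond dimension $\chi$ was too small, the tDMRG imbalance saturated above the true curve and its entropy eventually fell. The TDVP imbalance decayed too fast, and at strong disorder its entropy overshot. They concluded that tDMRG is preferable in and near the localized regime. They attributed its bias to the removal of strongly entangled components, recalling that long tDMRG runs can extract eigenstates [6]. The same opposite biases appear in Refs. [7,8]. Since the debate on MBL turns on very small decay rates, one needs to know what each algorithm adds to the dynamics.

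It is known that truncation destroys the symplectic structure of TDVP [9], and that the two algorithms coincide as the time step tends to zero [10]. Error bounds and curvature formulas are available for low-rank projection methods [11]. Repeated projection onto a *linear* subspace is known to produce an absorbing potential [12]. To our knowledge, the leading difference between the algorithms on the curved MPS manifold has not been identified, and none of the above biases has been derived for a spin chain.

In Section II we show that the difference is a gradient descent on the discarded weight, which we call friction. Section III compares the algorithms with exact results. It fixes the sign of the truncation bias for every $\chi$ and exhibits a chain in which only TDVP fails. Section IV gives the law of false saturation in long chains, and Section V proves it. We conclude in Section VI. All results are analytical.

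## II. The two algorithms

### A. tDMRG

Let $H=\sum_{j=1}^{L-1}H_j$, with $H_j$ acting on sites $j,j+1$. As in Ref. [5], a step of length $\delta$ applies the gates $e^{-iH_j\delta/2}$ in the order $j=1,\dots,L-1,L-1,\dots,1$. Each gate is followed by a truncation at its bond.

*Free truncation* keeps the $\chi$ largest Schmidt values. If the magnetization is conserved, *sector truncation* keeps a prescribed number of the largest values in each charge sector. The rules agree whenever every value kept by the second exceeds every value it discards.

Let $\mathcal M$ be the set of vectors with the prescribed Schmidt ranks. It is a smooth complex submanifold of Hilbert space [13]. For $\psi\in\mathcal M$ and small $\tau$, let $F_j^\tau(\psi)$ be the result of applying $e^{-i\tau H_j}$ and truncating.

This is the point of $\mathcal M$ nearest to $e^{-i\tau H_j}\psi$. Indeed, by the Eckart–Young theorem it is nearest among all vectors obeying the rank constraint at bond $j$. It also obeys the other constraints, because the truncation can be written as a projector acting on either side of bond $j$.

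### B. TDVP

Let $P$ project onto the tangent space of $\mathcal M$ at $\psi$, and let $Q=1-P$. TDVP is the flow $\dot\psi=-iPH\psi$. It keeps the sector dimensions fixed, so sector truncation is its counterpart on the same manifold. We write $\Phi_j^\tau$ for the TDVP flow of $H_j$ alone.

The leakage out of the manifold is

$$\Gamma=\frac{\|QH\psi\|^2}{\|\psi\|^2}=\sum_j\Gamma_j,\qquad \Gamma_j=\frac{\|QH_j\psi\|^2}{\|\psi\|^2}.\tag{1}$$

There are no cross terms, since $QH_j\psi$ lies in the left Schmidt space of bond $j-1$ and is orthogonal to that of bond $j$ [14]. A gate of duration $\tau$ discards the weight $\tau^2\Gamma_j+O(\tau^3)$.

Gradients are taken along $\mathcal M$, with the inner product $(x,y)=\mathrm{Re}\langle x|y\rangle$, at normalized states. Vectors differing by a scalar factor are identified.

### C. The friction law

**Lemma.** $F_j^\tau=\Phi_j^\tau-\frac{\tau^2}{4}\nabla\Gamma_j+O(\tau^3)$.

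*Proof.* Let $P_\xi$ be the derivative of $P$ along a tangent vector $\xi$. It is symmetric, and $P^2=P$ implies that it exchanges the tangent and normal spaces. For tangent $\xi,\xi'$ the symmetry of the second fundamental form gives $P_\xi\xi'=P_{\xi'}\xi$.

Put $Y=-iH_j$, $v=Y\psi$, $v_\parallel=Pv$ and $v_\perp=Qv$. The curve $f(\tau)=F_j^\tau(\psi)$ obeys $P(f)(e^{\tau Y}\psi-f)=0$. Differentiating once and twice at $\tau=0$ gives

$$f'=v_\parallel,\qquad Pf''=PYv+2P_{v_\parallel}v_\perp .$$

The curve $\varphi(\tau)=\Phi_j^\tau(\psi)$ obeys $\varphi'=P(\varphi)Y\varphi$, so

$$\varphi'=v_\parallel,\qquad P\varphi''=PYv_\parallel+P_{v_\parallel}v_\perp .$$

Both accelerations have the normal part $P_{v_\parallel}v_\parallel$. Hence

$$f''-\varphi''=PYv_\perp+P_{v_\parallel}v_\perp .$$

Since $Y$ is antisymmetric, the derivative of $\|v_\perp\|^2$ along $\xi$ is

$$2(v_\perp,\,Y\xi-P_\xi v_\parallel)=-2(PYv_\perp+P_{v_\parallel}v_\perp,\,\xi).$$

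Thus $f''-\varphi''=-\frac12\nabla\|v_\perp\|^2=-\frac12\nabla\Gamma_j-\Gamma_j\psi$. The last term changes only the norm. ∎

**Theorem 1.** For any nearest-neighbor $H$ and any bond dimensions, a tDMRG step agrees up to $O(\delta^3)$ with the time-$\delta$ flow of

$$\dot\psi=-iPH\psi-\frac{\delta}{8}\nabla\Gamma .\tag{2}$$

The remainder is uniform on compact subsets of $\mathcal M$. On a fixed time interval during which the TDVP trajectory stays in $\mathcal M$, tDMRG follows (2) up to $O(\delta^2)$.

*Proof.* The palindromic product of the maps $\Phi_j^{\delta/2}$ is a Strang splitting of the TDVP flow, with error $O(\delta^3)$. By the Lemma, each bond adds twice the displacement $-\frac{\delta^2}{16}\nabla\Gamma_j$. The remaining gates alter these displacements by $O(\delta^3)$. Summing with (1) gives the first claim, and Gronwall's inequality gives the second. ∎

The same argument applies to any splitting of order at least two with real gate times $\tau_k$ on bonds $j_k$. The extra displacement is $-\frac14\nabla w$, where $w=\sum_k\tau_k^2\Gamma_{j_k}$ is the leading discarded weight per step. A higher Trotter order therefore does not remove the friction.

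Near an exact eigenstate lying in $\mathcal M$, a small deviation $\xi$ has $\Gamma\simeq\|QH\xi\|^2$. The linearization of (2) then gives $\frac{d}{dt}\|\xi\|^2=-\frac\delta2\|QH\xi\|^2$. This supplies a mechanism for the extraction of eigenstates seen in Ref. [6].

## III. Truncated evolution versus exact results

We now take the model of Ref. [5],

$$H=\sum_{j=1}^{L-1}\vec S_j\cdot\vec S_{j+1}+\sum_{i=1}^Lh_iS_i^z,\tag{3}$$

with each field shared equally between the bonds that contain its site. Let $N=|{\uparrow\downarrow\uparrow\downarrow}\cdots\rangle$ be the Néel state, and let $m_i$ project onto spin $i$ being opposite to its Néel value. The imbalance is

$$I=1-\frac{2n}{L},\qquad n=\sum_i\langle m_i\rangle .$$

### A. The sign of the truncation bias

**Theorem 2.** Suppose $n<1/2$. For any $\chi$, a free truncation that discards weight $w$ raises the imbalance by at least $2w/L$.

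*Proof.* Write $n=n_L+n_R$ for the two sides of the cut. Let $u$ be a discarded left Schmidt vector, of weight $\lambda$, and let $x$ be its squared overlap with the left Néel configuration. The largest weight $\lambda_1$ obeys $\lambda\le\lambda_1\le1-\lambda$. The probability of the left Néel configuration is at least $1-n_L$, so

$$\tfrac12<1-n_L\le\lambda_1(1-x)+\lambda x\le\max\{1-x,\tfrac12\}.$$

Hence $x\le n_L$, and $u$ contains on average at least $1-n_L$ flipped spins. The same holds on the right. The normalized discarded state thus has $n_\perp\ge2-n$ flipped spins.

An operator acting on one side of the cut has no matrix element between the kept and discarded states. Therefore $n=(1-w)n'+wn_\perp$, where $n'$ refers to the kept state, and

$$n-n'=\frac{w(n_\perp-n)}{1-w}\ge 2(1-n)w\ge w.\qquad∎$$

Consider, for example, the phenomenological MBL Hamiltonian, an arbitrary function of the $S_i^z$. Start from a state with $n<1/2$. The exact imbalance is constant. So is the TDVP imbalance, because $S_i^z\psi$ is tangent to $\mathcal M$. Diagonal gates interleaved with truncations instead give, for every $\chi$ and at all times,

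$$I(t)\ge I(0)+\frac2L\sum w,\qquad \sum w<\frac12,$$

where the sums run over all truncations so far. The discarded weight per step tends to zero, while the accumulated bias never decreases.

### B. A spurious resonance

Friction can also protect a simulation. Take (3) with $L=4$ and the fields

$$h=(0,\ \Omega,\ 0,\ \mu-\Omega),\qquad \mu=-\frac1{4(\Omega+1)} .$$

The configurations of zero magnetization have the following diagonal energies, measured from that of $N$.

| State | Configuration | Energy |
|---|---|---|
| $N$ | ↑↓↑↓ | $0$ |
| $\bar N$ | ↓↑↓↑ | $\mu$ |
| $B_1$ | ↓↑↑↓ | $\Omega+\frac12$ |
| $B_2$ | ↑↑↓↓ | $\Omega+1$ |
| $B_3$ | ↑↓↓↑ | $\mu-\Omega+\frac12$ |
| $D$ | ↓↓↑↑ | $\mu-\Omega+1$ |

Matrix elements $\frac12$ join $N$ to $B_1,B_2,B_3$, and join $\bar N$ to $B_1,B_3,D$.

Across the central bond, $N,B_1,B_3,\bar N$ form a $2\times2$ charge block, while $B_2$ and $D$ form blocks of their own. At short times the Schmidt values are $1$ and $t^3/12$ in the first block, $t/2$ for $B_2$, and $t^3/24$ for $D$. At $\chi=3$ we therefore drop the sector of $D$. The manifold then closes up to the hyperplane $D^\perp$, on which TDVP is $e^{-itPHP}$.

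**Theorem 3.** Start from $N$ and let $\Omega\to\infty$.

(a) The exact imbalance is $1-o(1)$, and the half-chain entropy is $o(1)$, at all times.

(b) TDVP gives $I=\cos(t/2\Omega^2)+o(1)$ for $t=o(\Omega^3)$. At $t=\pi\Omega^2$ its entropy is $\ln2+o(1)$.

(c) tDMRG with sector truncation and $\delta=\Omega^{-3/2}$ gives imbalance $1-o(1)$ and entropy $o(1)$ for $t=o(\Omega^{5/2})$.

*Proof.* Two eigenvalues are $O(1/\Omega)$, and the others are $\pm\Omega+O(1)$. Eliminating the distant states at energy $E=O(1/\Omega)$ leaves, on $\{N,\bar N\}$, the Schur complement

$$\begin{pmatrix}\mu+g&g\\ g&\mu+g+s\end{pmatrix}+O(\Omega^{-3}),\tag{4}$$

$$g=\frac14\left[\frac1{E-\Omega-\frac12}+\frac1{E+\Omega-\mu-\frac12}\right]=\frac1{4\Omega^2}+O(\Omega^{-3}).$$

The shift $s=\frac1{4\Omega}+O(\Omega^{-2})$ comes from $D$. Since $s\gg g$, $H$ has an eigenvector $N+O(1/\Omega)$. This proves (a).

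For $PHP$ the shift is absent. The two eigenvectors are $(N\pm\bar N)/\sqrt2+O(1/\Omega)$, with splitting $1/(2\Omega^2)+O(\Omega^{-3})$. This proves (b).

For (c), write the untruncated sweep as $e^{-i\delta H'}$. Its Baker–Campbell–Hausdorff series converges because $\delta\Omega\to0$. The terms of $H'-H$ with one exchange operator are $O(\delta^2\Omega^2)=O(1/\Omega)$, and they change only the nearest-neighbor hopping amplitudes. The remaining terms are $O(\delta^2\Omega)=O(\Omega^{-2})$. Thus (4) changes by $O(\Omega^{-2})$, and $H'$ has an eigenvector $\phi=N+O(1/\Omega)$.

The $D$ row of the eigenvalue equation gives $\langle D|\phi\rangle=O(\Omega^{-2})$. This bound persists as $\phi$ is carried through the gates of a sweep, because $D$ couples only to $\bar N$.

Run tDMRG without renormalizing. The deleted $D$ amplitudes $d_k$ obey $\sum_k|d_k|^2\le1$, and there are $2t/\delta$ of them. By the Cauchy–Schwarz inequality, the overlap with $\phi$ changes in modulus by at most

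$$C\Omega^{-2}\sum_k|d_k|\le C\Omega^{-2}\sqrt{2t/\delta}=o(1).$$

Renormalization can only increase this overlap, so the state stays $o(1)$-close to $N$. ∎

The excluded state $D$ is what detunes $\bar N$ from $N$. TDVP loses this shift and creates a resonance that the chain does not have. In tDMRG the leakage into $D$ damps that resonance, as in the quantum Zeno effect.

## IV. tDMRG versus TDVP in long chains

We turn to chains of arbitrary length at $\chi=2$. At each bond we keep the two sectors that dominate at short times. One has the Néel charge, and the other is reached by exchanging the two spins of that bond.

Let $|\mathcal B\rangle$ be the Néel state with the spins exchanged on a set $\mathcal B$ of pairwise nonadjacent bonds. Rank one in each sector forces the amplitudes to factorize across unexchanged bonds. Near $N$ the manifold therefore consists of the states

$$\psi(a)=\sum_{\mathcal B}\ \prod_{j\in\mathcal B}a_j\ |\mathcal B\rangle,\qquad a\in\mathbb C^{L-1}.\tag{5}$$

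This is the hard-core ansatz known from constrained Rydberg chains [15]. It is smooth at $N=\psi(0)$.

Write $h_i=Wu_i$ with $|u_i|\le1$, and define

$$\nu_j=(-1)^j(u_j-u_{j+1}),\qquad a_j^*=-\frac1{2W\nu_j},\qquad A_j=\frac1{4\nu_j^2}.$$

An exchange on bond $j$ costs the field energy $W\nu_j$, and $a_j^*$ is its first-order amplitude in the dressed Néel state.

We call the fields *$(K,\gamma)$-nonresonant* if $|k\cdot\nu|\ge\gamma$ for every nonzero integer vector $k$ with $\|k\|_1\le K$ supported on $K$ consecutive bonds. Independent uniform fields violate this with probability at most $C_KL\gamma$. Almost every finite sample is thus nonresonant for some $\gamma$. Generic fields of period larger than $K$ are nonresonant with one $\gamma$ for all $L$.

A bar denotes the time average over $[t,t+1]$, and $S_j$ is the entanglement entropy at bond $j$.

**Theorem 4.** Fix $p>1$, $q>p+2$ and $\gamma>0$, and put $\delta=W^{-p}$. There is $K=K(p,q)$ such that the following hold as $W\to\infty$. The errors are uniform in $L\ge5$, in the $(K,\gamma)$-nonresonant fields, and in time over the stated range.

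(a) The exact evolution and TDVP, started from $N$, obey for $t\le W^q$

$$W^2(1-\bar I)=\frac4L\sum_j2A_j+o(1).\tag{6}$$

(b) tDMRG with sector truncation, started from $N$, obeys for all $t\ge0$

$$W^2(1-\bar I)=\frac4L\sum_j\big[A_j+x_j(\theta)\big]+o(1),\qquad \theta=\frac{5\,\delta\,t}{8W^2},\tag{7}$$

$$\bar S_j=\frac{2\ln W}{W^2}\big[A_j+x_j(\theta)+o(1)\big].\tag{8}$$

Here $x_j(0)=A_j$ and

$$\frac{dx_j}{d\theta}=-x_j\sum_{l=j\pm2}(A_l+x_l),\tag{9}$$

with $l$ restricted to existing bonds.

(c) tDMRG with free truncation at $\chi=2$, started from $\psi(\lambda a^*)$ with any fixed $0<\lambda\le1$, obeys (7)–(9) with $x_j(0)=(1-\lambda)^2A_j$.

Since $A_l\ge1/16$, each $x_j$ decays at least as fast as $e^{-\theta/16}$. On the time scale $W^2/\delta$, tDMRG therefore relaxes to the dressed Néel state. Its imbalance deficit falls to **one half of the true value**, and its entropy falls to one half of its early value. These are the two symptoms of tDMRG reported in Ref. [5].

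## V. Analysis of the saturation

We now prove Theorem 4. Put $\varepsilon=1/W$ and $\eta=\delta W$; both tend to zero. We write $|a|=\max_j|a_j|$. Analyticity refers to $a$ and $\bar a$ as independent variables. Constants may depend on $p,q,\gamma$, but not on $L$.

### A. One gate

The part of (5) on sites $1,\dots,j-1$ is spanned by two orthogonal states, in which bond $j-1$ is or is not exchanged. The same holds on the right. After normalizing these states, and flipping all spins if $j$ is odd, (5) takes the four-site form

$$\psi\propto N+\alpha B_1+\beta B_3+\alpha\beta\bar N+a_jB_2 .$$

Here $\alpha=a_{j-1}\sqrt{c_{j-1}}$, where

$$c_1=1,\qquad c_{l+1}=\frac1{1+|a_l|^2c_l},\tag{10}$$

and $\beta$ is defined likewise from the right. At an end bond, $\alpha$ or $\beta$ is zero.

The gate acts on the two central spins. Truncation deletes $D$ and reduces the $2\times2$ block to rank one. Hence $F_j$ changes only $a_{j-1},a_j,a_{j+1}$, through an analytic map of $(\alpha,a_j,\beta)$ that does not depend on $L$. The same is true of $\Phi_j$, whose vector field is the $\tau$-derivative of $F_j^\tau$ at zero.

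The normal directions are $D$ and $\bar\alpha\bar\beta N-\bar\beta B_1-\bar\alpha B_3+\bar N$. The fields do not leak. With $Z=(1+|\alpha|^2)(1+|\beta|^2)$, the exchange term gives

$$\Gamma_j=\frac{|\alpha\beta|^2}{Z+|a_j|^2}\left[\frac{|1-a_j/2|^2}{Z}+\frac14\right]=\frac54|\alpha\beta|^2\big(1+O(|a|)\big).$$

Regard $F_j-\Phi_j$ as an analytic function of the exchange angle $\tau=\delta/2$ and of the field angles, which are $O(\eta)$. It has two properties.

First, it is divisible by $\tau^2$. The field rotations are isometries of $\mathcal M$. In the interaction picture both maps therefore equal $\psi-i\tau PV\psi+O(\tau^2)$, with $V$ the exchange term averaged over the rotation.

Second, it is $O(|a|^3)$. It vanishes if $\alpha=0$ or $\beta=0$, since the gate then preserves $\mathcal M$. It also commutes with separate phase rotations of $\alpha$ and $\beta$. Its three components are thus divisible by $\alpha|\beta|^2$, $|\alpha\beta|^2$ and $\beta|\alpha|^2$.

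Together with the Lemma, these give

$$F_j-\Phi_j=-\frac{\tau^2}{4}\nabla\Gamma_j+O(\tau^2\eta|a|^3).$$

The leading $\alpha$ component is $-\frac58\tau^2\alpha|\beta|^2$.

Let $F$ be the tDMRG sweep, and let $R$ be the same sweep made of the maps $\Phi_j$. Each coordinate is altered by at most six gates, and each alteration has Lipschitz constant $O(\eta)$. The gate differences therefore add, up to a relative error $O(\eta)$. For $|a|=O(1/W)$,

$$F(a)_j-R(a)_j=-\frac{5\delta^2}{16}\Big[a_j\sum_{l=j\pm2}|a_l|^2+o(W^{-3})\Big].\tag{11}$$

### B. The frictionless sweep

We show that $R$ produces no competing drift. The method is the standard combination of backward error analysis and reversible normal forms [16].

The map $R$ equals the identity plus $O(\eta)$. It is analytic and bounded in $(a,\varepsilon,\eta)$ on a polydisc independent of $L$. It is also local: by (10) and the factor $\eta$ carried by each gate, a monomial of degree $d$ in $R(a)_j$ involves only bonds within distance $O(d)$ of $j$.

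Write $R$ formally as the time-$\eta$ flow of a vector field $X$. This field has the same locality. Truncating it at a fixed total degree reproduces $R$ to that degree, and Cauchy estimates bound the remainder uniformly in $L$.

Complex conjugation reverses each $\Phi_j$, because $H_j$ is real. Since the sweep is palindromic, conjugation turns $R$ into $R^{-1}$ and $X$ into $-X$. At $\varepsilon=0$ the sweep is a pure field rotation. Consequently

$$X_j=-i\big[\nu_ja_j+\varepsilon f_j(a,\bar a,\varepsilon,\eta)\big],\qquad f_j(0)=\tfrac12,$$

where $f_j$ has real coefficients.

We simplify $X$ degree by degree. A term $c\,a^k\bar a^{k'}$ in the $j$th bracket is removed by the substitution

$$a_j=z_j+\frac{c\,z^k\bar z^{k'}}{(k-k')\cdot\nu-\nu_j},$$

which preserves locality and the reality of the coefficients. For $K$ large enough, the denominator is at least $\gamma$ in modulus unless $k-k'$ is the $j$th unit vector. The terms of $X_j$ that remain are $-iz_j$ times real polynomials in the $|z_l|^2$. They conserve every $|z_j|$.

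Each substitution carries a factor $\varepsilon$. On $|z|=O(1/W)$ we have therefore obtained coordinates

$$a_j=a_j^*+z_j+o(1/W),\tag{12}$$

with Jacobian $1+O(\varepsilon)$. In them $R$ rotates $z_j$ by the angle $-\eta(\nu_j+O(\varepsilon))$, up to a remainder. Since $|z|$, $\varepsilon$ and $\eta$ are bounded by negative powers of $W$, a sufficiently high degree makes this remainder smaller than any prescribed power of $1/W$.

At $\eta=0$, $X$ is the TDVP vector field in the time $Wt$. TDVP thus conserves $W^2|z_j|^2=A_j+o(1)$ for $t\le W^q$. In the state (5), bond $j$ is exchanged with probability $|a_j|^2(1+O(|a|^2))$, so

$$1-I=\frac4L\sum_j|a_j|^2+O(|a|^4).\tag{13}$$

Inserting (12) and averaging over the fast rotation proves (6) for TDVP.

### C. The slow relaxation

Put $\zeta=Wz$, $b=Wa^*+\zeta$ and $y_j=|\zeta_j|^2$. By (11) and (12), as long as $y$ is bounded, one tDMRG sweep changes $y_j$ by

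$$\Delta y_j=-\frac{5\delta^2}{8W^2}\Big[\mathrm{Re}(\bar\zeta_jb_j)\sum_{l=j\pm2}|b_l|^2+o(1)\Big].\tag{14}$$

Consider a block of $\lfloor\sigma/\eta\rfloor$ sweeps, with $\sigma$ fixed. Within it, $\zeta_j$ rotates at frequency $\nu_j$ in the time $Wt$, up to $o(1)$. The oscillating terms in (14) have frequencies $\nu_j$, $\nu_l$ and $\nu_j\pm\nu_l$, all at least $\gamma$ in modulus. The block average of the bracket is therefore

$$y_j\sum_{l=j\pm2}(A_l+y_l)+O(1/\sigma)+o(1).$$

Let $W\to\infty$ and then $\sigma\to\infty$. The linear interpolation of $y$ between block ends solves (9) with a defect that tends to zero, uniformly in $j$ and time.

Every bond has a partner $l=j\pm2$ when $L\ge5$. The right side of (9), evaluated at $y$, is then at most $-y_j/16$, which gives

$$y_j\le y_j(0)e^{-\theta/16}+o(1).\tag{15}$$

So $y$ remains bounded, and the estimates apply at all times. On bounded intervals of $\theta$, Gronwall's inequality in the maximum norm gives $y=x+o(1)$. For large $\theta$ both are small by (15). The approximation is thus uniform in time.

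The average of $|b_j|^2$ is $A_j+x_j+o(1)$, so (13) gives (7). The smaller Schmidt weight at bond $j$ is $(|b_j|^2+o(1))/W^2$, which gives (8).

In case (c), (15) implies $|b_j|\ge\lambda\sqrt{A_j}-o(1)$ at all times. The kept Schmidt values are then at least of order $1/W$, whereas the discarded ones are $O(\delta/W^2)$. Free and sector truncation coincide, which proves (c).

### D. The exact evolution

We use a finite-order Schrieffer–Wolff transformation, as in Ref. [17]. Its denominators are the field energies of local moves that conserve the magnetization. These have the form $Wk\cdot\nu$, and they are at least $W\gamma$ in modulus when $K$ is large.

We obtain an anti-Hermitian finite-range operator $G$, with local terms $O(1/W)$, such that $e^{-G}He^G=H_d+H_r$. Here $H_d$ is diagonal and of finite range, and $H_r$ is quasi-local with local terms $O(W^{-q-3})$. To first order, $GN=\sum_ja_j^*|\{j\}\rangle$.

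Evolution under $H_d$ enlarges supports by a fixed amount only. By Duhamel's formula, dropping $H_r$ changes $\langle m_i\rangle$ by $O(tW^{-q-3})$. The state then becomes $e^Ge^{-G(t)}N$ up to a phase, where $G(t)=e^{-iH_dt}Ge^{iH_dt}$ is still of finite range. Expanding the conjugated projector $m_i$ and using $m_iN=0$, we find for $t\le W^q$

$$\langle m_i\rangle=\big\|[m_i,G-G(t)]N\big\|^2+O(W^{-3})=\sum_{j=i-1,i}|a_j^*|^2\,|1-e^{-i\omega_jt}|^2+O(W^{-3}).$$

Here $\omega_j=W\nu_j+O(1)$ is the $H_d$-energy of one exchange. The last factor averages to $2+O(1/W)$. This proves (6) and completes the proof of Theorem 4. ∎

## VI. Conclusions and outlook

To first order in the time step, tDMRG is TDVP with a friction that descends the discarded weight. This holds for every nearest-neighbor chain and every bond dimension. For the Heisenberg chain we derived false saturation and entropy loss in tDMRG, and spurious decay and entropy overshoot in TDVP. All four were numerical observations in Ref. [5].

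The results also qualify the ranking proposed there. Strong fields alone favor neither method. Friction helps when projection creates a resonance, and it harms when it damps oscillations that belong to the true dynamics. A practical check follows from (7): in that regime, halving $\delta$ doubles the time at which the artificial plateau sets in, but leaves its height unchanged. A plateau height that is converged in $\delta$ is therefore no evidence of accuracy.

The remainder in Theorem 1 depends on the chain and on its smallest Schmidt value. The explicit Heisenberg solutions concern $\chi=2$ and $3$, and for the exact Néel initial state they use sector truncation. Theorem 4 excludes the rare resonant regions of an infinite random chain, so it does not determine the critical disorder. Finding the counterpart of (9) at large $\chi$ remains open.

## References

[1] U. Schollwöck, Ann. Phys. **326**, 96 (2011); S. Paeckel et al., Ann. Phys. **411**, 167998 (2019).

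[2] G. Vidal, Phys. Rev. Lett. **93**, 040502 (2004); S. R. White and A. E. Feiguin, Phys. Rev. Lett. **93**, 076401 (2004).

[3] J. Haegeman et al., Phys. Rev. Lett. **107**, 070601 (2011); Phys. Rev. B **94**, 165116 (2016).

[4] E. V. H. Doggen et al., Phys. Rev. B **98**, 174202 (2018).

[5] T. Chanda, P. Sierant, and J. Zakrzewski, arXiv:1908.06524.

[6] M. Łącki, D. Delande, and J. Zakrzewski, Phys. Rev. A **86**, 013602 (2012).

[7] E. V. H. Doggen and A. D. Mirlin, arXiv:1901.06971.

[8] P. Sierant and J. Zakrzewski, arXiv:2109.13608.

[9] J. Haegeman, T. J. Osborne, and F. Verstraete, Phys. Rev. B **88**, 075133 (2013).

[10] N. E. Sherman, A. Avdoshkin, and J. E. Moore, arXiv:2301.09681, Appendix B.

[11] F. Feppon and P. F. J. Lermusiaux, SIAM J. Matrix Anal. Appl. **39**, 510 (2018); E. Kieri and B. Vandereycken, Comput. Methods Appl. Math. **19**, 73 (2019); A. Séguin, G. Ceruti, and D. Kressner, BIT Numer. Math. **64**, 25 (2024).

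[12] S. Dhar, S. Dasgupta, A. Dhar, and D. Sen, Phys. Rev. A **91**, 062115 (2015).

[13] J. Haegeman, M. Mariën, T. J. Osborne, and F. Verstraete, J. Math. Phys. **55**, 021902 (2014).

[14] C. Hubig, J. Haegeman, and U. Schollwöck, Phys. Rev. B **97**, 045125 (2018).

[15] W. W. Ho, S. Choi, H. Pichler, and M. D. Lukin, Phys. Rev. Lett. **122**, 040603 (2019).

[16] E. Hairer, C. Lubich, and G. Wanner, *Geometric Numerical Integration*, 2nd ed. (Springer, 2006), Chaps. IX and XI.

[17] W. De Roeck, F. Huveneers, B. Meeus, and O. A. Prośniak, Physica A **631**, 129245 (2023).
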